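\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\bH}{{\bar H}}
\newcommand{\bk}{{\bar\kappa}}
\newcommand{\Ext}{{\mathcal Ext}^d(I,\rho)}

\begin{document}

\title[The canonical form of one-sided Markov shifts]
{On the canonical form of $\rho$-uniform one-sided Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rubshtein proved that every ergodic $\rho$-uniform one-sided Markov
shift with finitely or countably many states has a canonical graph,
and that this graph is a complete isomorphism invariant. We give a
short self-contained proof. Existence comes from exchanging two colors
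after a marker word, and uniqueness from the martingale theorem.
The proof also shows how to read off the canonical graph from any
graph presenting the shift.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite or countable stochastic graph whose Markov chain is
irreducible and positively recurrent, and let $T_G$ be the one-sided
shift on its paths. The classification problem asks for which
$G_1,G_2$ the shifts are conjugate by a measure preserving
isomorphism. We then write $T_{G_1}\cong T_{G_2}$.

For finite graphs the problem was settled by Ashley, Marcus and Tuncel
\cite{AMT}, building on work of Boyle and Tuncel \cite{BT}. Rubshtein
\cite{R04} settled it for countable graphs that are
{\bf $\rho$-uniform}, meaning that the weights of the edges leaving
each vertex form one fixed probability vector $(I,\rho)$. Such a shift
$T$ is a finite extension of the Bernoulli shift $T_\rho$, and the
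least possible number of points in a fibre is its {\bf minimal index}
$d(T)$. Rubshtein considers the class $\Ext$ of diagrams
\begin{equation}\label{pipsi}
 (\pi,\psi):\quad
 \bH\stackrel{\pi}{\longrightarrow}H\stackrel{\psi}{\longrightarrow}I,
\end{equation}
where $\pi$ is a graph skew product with $d$-point fibres and $\psi$
has degree one. A diagram is {\bf irreducible} if it has no proper
quotient in $\Ext$; full definitions are in Section \ref{s4}. The main
result \cite[Theorems 5.1 and 5.3]{R04} reads as follows.
\begin{itemize}
\item {\it For every $\rho$-uniform $G$ there is an irreducible
diagram \eqref{pipsi} with $d=d(T_G)$ and $T_\bH\cong T_G$.}
\item {\it For two such diagrams, isomorphism of the shifts,
isomorphism of the graphs $\bH$, and equivalence of the diagrams are
the same condition.}
\end{itemize}

The proof in \cite{R04}, the only one we know in the countable case,
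rests on the theory of cofiltrations in \cite{R99}. From there it takes
a formula for $d(T)$ in terms of a relative tail partition, and the
fact that $d(T)$ is attained on a higher block graph. It continues
with a reduction to cocycles, a cohomology theorem for them, a
construction of common extensions, and a lattice of reducing
partitions.

\medskip

The proof below needs none of these steps. Color the edges by $I$, so
that words act on the vertices. Call the graph {\bf bunchy} if edges
with the same source and weight have the same target, and {\bf reduced}
if it has no stable pair of distinct vertices (Section \ref{ss3.1}).
We show that \emph{each $\rho$-uniform Markov shift is presented by
exactly one reduced bunchy graph}. There are two steps.

First, suppose that the graph is not bunchy after its stable pairs are
identified. Then exchanging two colors after a marker word lowers the
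number of points in a fibre (Lemma \ref{recolor}). This can happen only
finitely often, which gives existence.

Second, the vertices of a bunchy graph are driven by the weights alone,
and every isomorphism preserves weights. The martingale theorem then
shows that an isomorphism between the shifts of two reduced bunchy
graphs matches their vertices (Lemma \ref{rigid}). This gives
uniqueness.

The canonical graph $\bH$ is obtained from the reduced bunchy graph by
a subset construction. The only outside results used are the ergodic
theorem, the martingale convergence theorem, and elementary facts
about countable Markov chains.

\medskip

Most of our tools are adapted from work on road coloring. Recoloring a
higher block graph goes back to Adler, Goodwyn and Weiss \cite{AGW}.
Cliques and the use of stationary weights come from Friedman \cite{F},
and the stability relation from Culik, Karhum\"aki and Kari
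\cite{CKK}. Color exchanges drive the proofs in \cite{K,T,Mo}, and
markers are standard in finitary coding \cite{KS}. For finite graphs,
Yano \cite{Y} proved that a coloring is synchronizing exactly when the
colors determine the path. The closest combinatorial work is that of
MacDonald \cite{M}. It introduces bunchy graphs and the maximal bunchy
factor, and proves that a finite graph has at most one minimal
synchronizing bunchy factor. Persistent sets and the subset
construction are taken from \cite[Sections 3.4 and 3.5]{R04}. Our
contribution is the direct argument for countable graphs, in
particular the proofs of Lemmas \ref{recolor} and \ref{rigid}.
Whatever we use from these papers is proved here.

\medskip

Section \ref{s2} computes the index of a coloring. Section \ref{s3}
contains the two steps above, and Section \ref{s4} describes the
irreducible diagrams. Section \ref{s5} deduces the main theorems and
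two consequences. We do not treat graphs that are not $\rho$-uniform,
nor the generalized road coloring problem of \cite{R04}, which asks
whether higher block graphs can be avoided.

\section{Stochastic graphs and their colorings}\label{s2}

\subsection{Graphs, shifts and homomorphisms}

A {\bf stochastic graph} $G$ is a finite or countable directed graph.
An edge $g$ has a source $s(g)$, a target $t(g)$ and a weight $p(g)>0$,
and the weights leaving each vertex sum to $1$. \emph{All graphs are
irreducible and positively recurrent}, and $\mu$ denotes the stationary
law on the vertices. The space $X_G$ consists of the backward paths
$x=(x_1,x_2,\dots)$, $s(x_n)=t(x_{n+1})$. The measure $m$ gives the
cylinder $[x_1\dots x_n]$ the mass $p(x_1)\cdots p(x_n)\mu(s(x_n))$.
The shift $T=T_G$ deletes $x_1$. It preserves $m$ and is ergodic.

A {\bf homomorphism} $\phi:G\to H$ is a weight preserving graph map
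that sends the edges leaving each vertex bijectively onto the edges
leaving its image. It induces a measure preserving factor map
$\Phi_\phi:X_G\to X_H$, and has {\bf degree one} if $\Phi_\phi$ is an
isomorphism.

Fix a finite or countable set $I$ with a strictly positive probability
vector $\rho$, and regard it as a graph with one vertex. A
{\bf coloring} of $G$ is a homomorphism $G\to I$. Thus $G$ is
$\rho$-uniform exactly when it has a coloring. We denote a colored
graph by its vertex set $V$. The edge of color $i$ leaving $v$ ends at
a vertex $vi$, and this defines a right action of the words over $I$ on
$V$. For a word $w$, let $\rho(w)$ be the product of the weights of its
letters.

A {\bf morphism} $\kappa:V\to W$ is a map with $\kappa(vi)=\kappa(v)i$.
It is onto, by irreducibility. Morphisms are the same as color
preserving homomorphisms.

For $x\in X_V$ put $v_n(x)=t(x_{n+1})$, and let $c_n(x)$ be the color
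of $x_n$. Then
\begin{equation}\label{drive}
 v_0=v_n\,c_n\cdots c_1 .
\end{equation}

\subsection{The minimal index}

A {\bf measurable coloring} of $T=T_V$ is a function $e:X_V\to I$ with
law $\rho$ such that $e(x)$ is independent of $Tx$ and the pair
$(e(x),Tx)$ determines $x$ almost surely. In the language of
\cite{R04}, its level sets form an independent complement of
$T^{-1}\varepsilon$. An example is $c_1$. Put $e_n=e\circ T^{n-1}$. By
induction, the word $e_n\cdots e_1$ is independent of $T^nx$. The
conditional measure of the point $x$ given $Tx$ is $\rho(e(x))$,
whichever $e$ is used. Hence
\begin{equation}\label{weights}
 \rho(e_n)=\rho(c_n)\quad\text{a.e.}
\end{equation}

The {\bf index} $d(T,e)$ is the number of points in a typical fibre of
$(e_1,e_2,\dots)$. Precisely, it is the least $k$ such that almost all
conditional measures of $m$ given this sequence are carried by $k$
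points, and is $\infty$ if there is no such $k$. The
{\bf minimal index} $d(T)=\min_e d(T,e)$ is an isomorphism invariant.

\subsection{Cliques and persistent sets}

Vertices $u,v$ {\bf merge} if $uw=vw$ for some word $w$. A
{\bf clique} is a set in which no two distinct vertices merge. Words
map cliques injectively onto cliques. Every finite set is mapped onto
a clique by some word: take an image of least size. The {\bf rank}
$r(V)$ is the supremum of the sizes of cliques.

\begin{lemma}\label{average}
Let $Q\subseteq V$.
\begin{enumerate}
\item[(i)] If $C\subseteq V$ is finite, some word sends at least
$|C|\mu(Q)$ of the vertices of $C$ into $Q$.
\item[(ii)] The rank is finite, and $r(V)\,\mu(Q)\le|Qz|$ for every
word $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By positive recurrence, for every vertex $v$,
\begin{equation}\label{cesaro}
 \lim_{N\to\infty}\frac1N\sum_{n<N}\ \sum_{w\in I^n}
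 \rho(w)\,1_Q(vw)=\mu(Q).
\end{equation}
Sum over $v\in C$. The function $w\mapsto\sum_{v\in C}1_Q(vw)$ takes
finitely many values, so its maximum is at least $|C|\mu(Q)$. This is
(i). If $C$ is a clique, the vertices sent into $Q$ are still distinct
after $z$ is applied, so $|C|\mu(Q)\le|Qz|$. A one-point set $Q$ shows
that the rank is finite, and (ii) follows.
\end{proof}

Call $L\subseteq V$ {\bf absorbing} if every finite set is mapped into
$L$ by some word. Applying this to a largest clique, we see that
$|L|\ge r(V)$, and that $L$ is a clique if equality holds. An absorbing
set with exactly $r(V)$ elements is called {\bf persistent}.

\begin{lemma}\label{persistent}
\begin{enumerate}
\item[(i)] Words map persistent sets onto persistent sets, and every
vertex lies in a persistent set.
\item[(ii)] A morphism between graphs of equal rank maps each
persistent set bijectively onto a persistent set.
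\end{enumerate}
\end{lemma}

\begin{proof}
The image of an absorbing set under a word or a morphism is absorbing.
Counting elements gives (ii) and the first half of (i). By
irreducibility it remains to find one persistent set. Choose a finite
set $F$ with $\mu(F)>1-1/r(V)$ and a word $z$ such that $Fz$ is a
clique. Any finite set can be mapped onto a clique $C$. Since
$|C|\mu(F)>|C|-1$, Lemma \ref{average}(i) maps all of $C$ into $F$. So
the clique $Fz$ is absorbing, hence persistent.
\end{proof}

\subsection{Rank and index}

\begin{lemma}\label{fibres}
Let $\kappa:V\to W$ be a morphism such that every clique contained in a
fibre of $\kappa$ has at most $k$ elements. Then $\Phi_\kappa$ is at
most $k$-to-one on a set of full measure.
\end{lemma}

\begin{proof}
Fix a fibre $E$ and a finite $F\subseteq E$ with
$\mu(E\setminus F)<\mu(E)/(k+1)$. Choose $z$ such that $Fz$ is a
clique. It lies in one fibre, so $|Fz|\le k$. For $Q\subseteq V$ put
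\[
 N_Q(x)=\{n\ge0:\ v_{n+|z|}(x)\in Q,\ \
 c_{n+|z|}(x)\cdots c_{n+1}(x)=z\}.
\]
By the ergodic theorem, for almost every $x$ this set has density
$\mu(Q)\rho(z)$, both for $Q=E$ and for $Q=E\setminus F$.

Take $k+1$ such points with the same image under $\Phi_\kappa$. They
have the same colors and the same set $N_E$. Comparing densities, we
find infinitely many $n\in N_E$ that lie in none of their sets
$N_{E\setminus F}$. For each such $n$ all the points have $v_n\in Fz$.
Two of them therefore have the same $v_n$, and so the same first $n$
edges. Some pair occurs for infinitely many $n$, and these two points
are equal.
\end{proof}

Call a morphism {\bf synchronizing} if any two vertices with the same
image merge. The case $k=1$ of the lemma says that
\emph{a synchronizing morphism has degree one}.

\begin{definition}
A colored graph is {\bf bunchy} if $vi=vj$ for every vertex $v$ and all
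colors $i,j$ with $\rho(i)=\rho(j)$.
\end{definition}

\begin{proposition}\label{index}
We have $d(T_V,c_1)=r(V)$. If $V$ is bunchy, then $d(T_V)=r(V)$.
\end{proposition}

\begin{proof}
Lemma \ref{fibres}, applied to the morphism $V\to I$, gives
$d(T_V,c_1)\le r(V)$. Now let $e=c_1$, or let $V$ be bunchy and $e$ any
measurable coloring. In both cases $v_0=v_ne_n\cdots e_1$, by
\eqref{drive} and \eqref{weights}. So for every vertex $u$, by
Lemma \ref{average}(ii),
\[
 m(v_0=u\mid e_1,\dots,e_n)=\mu\{v:\ ve_n\cdots e_1=u\}\le 1/r(V).
\]
By the martingale theorem the same bound holds given the whole
sequence $(e_n)$. No point then has conditional measure above
$1/r(V)$, so $d(T_V,e)\ge r(V)$.
\end{proof}

\section{Reduced bunchy graphs}\label{s3}

\subsection{Stable pairs}\label{ss3.1}

A pair $u,v$ is {\bf stable}, written $u\approx v$, if $uw$ and $vw$
merge for every word $w$. This relation is symmetric, reflexive and
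preserved by words. It is also transitive: if
$u\approx v\approx v'$, first merge $uw$ with $vw$, and then merge the
result with the corresponding image of $v'w$. So we have a quotient
colored graph $V^\circ=V/{\approx}$. Call $V$ {\bf reduced} if
$\approx$ is equality.

\begin{lemma}\label{quotient}
The quotient map $\sigma:V\to V^\circ$ is synchronizing, so
$T_{V^\circ}\cong T_V$. The graph $V^\circ$ is reduced, and
$r(V^\circ)=r(V)$.
\end{lemma}

\begin{proof}
Stable pairs merge, which is the first claim. It follows that $u,v$
merge if and only if $\sigma u,\sigma v$ do. Hence the ranks agree,
and $\sigma u\approx\sigma v$ implies $u\approx v$.
\end{proof}

\subsection{Lowering the rank}

\begin{lemma}\label{recolor}
If $V^\circ$ is not bunchy, there is a colored graph $W$ with
$r(W)<r(V)$ and a homomorphism $W\to V$ of degree one (which need not
preserve colors).
\end{lemma}

\begin{proof}
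Put $r=r(V)$. There are a vertex $u$ and colors $i\ne j$ of equal
weight with $ui\not\approx uj$. Take a persistent set $L\ni u$. Some
word sends $ui,uj$ to a pair that does not merge. Since $L$ is
absorbing, this word can be prolonged to a word $z$ with
\[
 (Li\cup Lj)z\subseteq L,\qquad uiz\ne ujz .
\]
As $L$ is a clique, it follows that
\begin{equation}\label{miss}
 \{ujz\}\cup(L\setminus\{u\})iz\ \subseteq\ L':=L\setminus\{uiz\}.
\end{equation}
We shall exchange $i$ and $j$ at $u$, but only just after a marker.

\smallskip\noindent{\bf The marker.}
Let $\lambda=\max\rho<1$. Choose a finite $F\subseteq V$ and an integer
$N>|z|$ with
\begin{equation}\label{small}
 \mu(V\setminus F)+\sum_{k>N}\lambda^k<1/r .
\end{equation}
Prolong $i^Nj$ to a word $\omega=\omega_1\cdots\omega_n$ with
$F\omega\subseteq L$. For $1\le k\le N$ we have
$\omega_{N+1}\ne\omega_{N+1-k}$, so
\begin{equation}\label{overlap}
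 \omega_{k+1}\cdots\omega_n\ \text{ is not a prefix of }\omega
 \qquad(1\le k\le N).
\end{equation}
Fix a color $\ell\ne\omega_n$.

\smallskip\noindent{\bf The new graph.}
Let $W=V\times I^n$ be the higher block graph, with the action
\[
 (v,h_1\cdots h_n)\,h_{n+1}=(vh_1,\ h_2\cdots h_{n+1}).
\]
It is irreducible, with stationary law $\mu_W(v,h)=\mu(v)\rho(h)$. Call
$vh$ the \emph{position} and $h$ the \emph{memory} of $(v,h)$. The
position map $W\to V$ is a morphism. It is synchronizing, since any
word of length $n$ merges vertices with equal positions. So it has
degree one.

Now exchange the colors $i$ and $j$ on the edges leaving those vertices
of $W$ that have position $u$ and memory $\omega$. Since
$\rho(i)=\rho(j)$, this is another coloring of the same stochastic
graph. From here on $W$ carries the new coloring. The memory still
records the old colors.

\smallskip\noindent{\bf The rank drops.}
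Let $Q\subseteq W$ consist of the vertices whose position is in $F$
and whose memory does not end in $\omega_1\cdots\omega_k$ for any $k$
with $N<k\le n$. By \eqref{small}, $\mu_W(Q)>1-1/r$. Start at a vertex
of $Q$ and read the word $\omega\,iz\,\ell^{\,n}$.

Suppose that the memory equals $\omega$ when $k\ge1$ letters of
$\omega$ are still unread. Then $\omega_{k+1}\cdots\omega_n$ is a
prefix of $\omega$, and the initial memory ended in
$\omega_1\cdots\omega_k$. The first fact gives $k>N$ by
\eqref{overlap}, and then the second contradicts the definition of
$Q$. So no exchange acts while $\omega$ is read. We arrive at a
position $v\in F\omega\subseteq L$ with memory $\omega$. The next
letter, $i$, leads to the position $uj$ if $v=u$, and to $vi$
otherwise.

No exchange acts after that. Indeed, consider the memory $k\ge1$ steps
after the end of $\omega$. For $k\le N$ it begins with
$\omega_{k+1}\cdots\omega_n$, and for $k>N\ge|iz|$ it ends in $\ell$.
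In neither case is it $\omega$.

By \eqref{miss}, the position after $\omega\,iz$ lies in $L'$. The
final vertex therefore lies in $L'\times\{\ell^{\,n}\}$, a set with
$r-1$ elements. Lemma \ref{average}(ii) gives $r(W)\mu_W(Q)\le r-1$,
and hence $r(W)<r$.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{rigid}
Let $V$ be a colored graph, let $A$ be reduced and bunchy, and let
$\Phi:X_V\to X_A$ be an isomorphism of the shifts. Then there is a
morphism $\theta:V\to A$ with $v_0\circ\Phi=\theta\circ v_0$ a.e.
If $V$ is also reduced and bunchy, then $\theta$ is bijective.
\end{lemma}

\begin{proof}
Put $f=v_0\circ\Phi:X_V\to A$. The function $c_1\circ\Phi$ is a
measurable coloring of $T_V$, and $A$ is bunchy. So \eqref{drive} and
\eqref{weights} give
\begin{equation}\label{fdrive}
 f(x)=f(T^nx)\,c_n(x)\cdots c_1(x)\quad\text{a.e.}
\end{equation}
Let $R$ be the set of pairs $(v,\alpha)\in V\times A$ with
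$m(v_0=v,\ f=\alpha)>0$. Since $c_1$ is independent of $Tx$, the set
$R$ is invariant under the action of words on pairs.

Suppose that $(v,\alpha),(v,\alpha')\in R$. Let $\eta>0$ be the smaller
of $m(f=\alpha\mid v_0=v)$ and $m(f=\alpha'\mid v_0=v)$. For almost
every $x$, the conditional probability of the set $\{f=f(x)\}$ in
$[x_1\dots x_n]$ tends to $1$, by the martingale theorem. Also
$v_n(x)=v$ for infinitely many $n$. So there is a cylinder
\[
 C=\{v_n=v,\ c_n\cdots c_1=w\}
\]
on which $f$ takes one value with conditional probability greater than
$1-\eta$. But $c_n\cdots c_1$ is independent of $T^nx$. By
\eqref{fdrive}, each of the values $\alpha w$ and $\alpha'w$ has
conditional probability at least $\eta$ on $C$. Hence
$\alpha w=\alpha'w$.

Thus $\alpha$ and $\alpha'$ merge. By the invariance of $R$, so do
$\alpha z$ and $\alpha'z$ for every word $z$. As $A$ is reduced,
$\alpha=\alpha'$. So $R$ is the graph of a map $\theta$, which is a
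morphism because $R$ is invariant. For the last claim, apply the same
argument to $\Phi^{-1}$.
\end{proof}

\begin{theorem}\label{model}
For every $\rho$-uniform graph $G$ there is a reduced bunchy graph
$A=A(G)$ with $T_A\cong T_G$. It is unique up to a color preserving
isomorphism, and $r(A)=d(T_G)$.
\end{theorem}

\begin{proof}
Consider the colored graphs that have a homomorphism of degree one onto
$G$; any coloring of $G$ is an example. Choose one, $W$, of least rank.
By Lemma \ref{recolor}, $A=W^\circ$ is bunchy. By Lemma \ref{quotient}
it is reduced and $T_A\cong T_G$. Uniqueness is Lemma \ref{rigid}, and
the rank is given by Proposition \ref{index}.
\end{proof}

\section{Finite extensions}\label{s4}

\subsection{The class $\Ext$}\label{ss4.1}

We recall the definitions of \cite[Sections 4.4 and 4.5]{R04}. Let
$\psi:H\to I$ be a coloring of degree one, and let $J$ be the vertex
set of $H$. Assign a permutation $a(b,i)$ of $\{1,\dots,d\}$ to each
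edge $(b,i)\in J\times I$. The {\bf graph skew product} $\bH$ has the
vertex set $U=J\times\{1,\dots,d\}$ and the action
\[
 (b,y)\,i=(bi,\ a(b,i)y).
\]
Let $\pi$ be the projection. The diagrams \eqref{pipsi} obtained in
this way, with $\bH$ an irreducible graph, form the class $\Ext$. We
call them {\bf extensions}.

By Proposition \ref{index}, $\psi$ has degree one exactly when
$r(J)=1$. So, up to a numbering of the fibres, \emph{an extension is a
morphism $\pi:U\to J$ with $r(J)=1$ whose fibres are cliques of size
$d$}. Every finite subset of $J$ can be mapped to any given vertex, so
the fibres are absorbing. Hence $r(U)=d$ and the fibres are persistent.

\begin{definition}
Let $\pi:U\to J$ and $\pi_1:U_1\to J_1$ belong to $\Ext$. The second is
a {\bf quotient} of the first if there are morphisms $\bk:U\to U_1$ and
$\kappa:J\to J_1$ with $\pi_1\bk=\kappa\pi$. They are {\bf equivalent}
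if $\bk$ and $\kappa$ can be chosen bijective. An extension is
{\bf irreducible} if it is equivalent to each of its quotients in
$\Ext$.
\end{definition}

By Lemma \ref{persistent}(ii), $\bk$ maps each fibre bijectively onto a
fibre. Thus $\bk(b,y)=(\kappa b,\tau_by)$ for some permutations
$\tau_b$, and $a_1(\kappa b,i)\,\tau_b=\tau_{bi}\,a(b,i)$. The
definition in \cite{R04} also asks that $a_1\circ\kappa$ be
cohomologous to $a$. The last identity shows that this is automatic.

\subsection{Irreducible extensions}

For a colored graph $V$, let $J(V)$ be the set of its persistent sets,
and put
\[
 \widehat V=\{(L,v):\ v\in L\in J(V)\},\qquad (L,v)\,i=(Li,vi).
\]

\begin{proposition}\label{hat}
The projection $\widehat V\to J(V)$ belongs to $\Ext$ with $d=r(V)$,
and $T_{\widehat V}\cong T_V$.
\end{proposition}

\begin{proof}
Given $(L,v)$ and $(L',v')$, choose $w$ with $vw=v'$ and $z$ with
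$(Lw\cup L')z\subseteq L'$. The word $z$ permutes $L'$. Replacing it by
a power, we may assume that it fixes $L'$ pointwise. Then
$(L,v)wz=(L',v')$, so the graph $\widehat V$ is irreducible.

Take a finite $F\subseteq V$ with $\mu(V\setminus F)<1/d$, and start
the chain at $(L,v)$. Apply \eqref{cesaro} to each of the $d$ vertices
of $L$. The chain spends a positive expected fraction of its time in
the finite set $\{(L',v'):L'\subseteq F\}$. So $\widehat V$ is
positively recurrent, and so is its image $J(V)$.

Any $L,L'\in J(V)$ merge, by a word that maps $L\cup L'$ into $L$.
Hence $r(J(V))=1$, and the morphism $(L,v)\mapsto v$ is synchronizing.
Finally, the fibres of $(L,v)\mapsto L$ are cliques of size $d$.
\end{proof}

\begin{proposition}\label{irreducible}
\begin{enumerate}
\item[(i)] If $A$ is reduced, the extension $\widehat A\to J(A)$ is
irreducible.
\item[(ii)] An irreducible extension $\pi:U\to J$ is equivalent to
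$\widehat A\to J(A)$, where $A=U^\circ$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\bk,\kappa$ define a quotient, and suppose that
$\bk(L,v)=\bk(L',v')$. Given a word $w$, choose $z$ with $Lwz=L'wz$.
Then $(L,v)wz$ and $(L',v')wz$ lie in one fibre and have the same
image, so $vwz=v'wz$. Thus $v\approx v'$, that is, $v=v'$. Now if
$\kappa L=\kappa L'$, the fibres over $L$ and $L'$ have the same image
under $\bk$, and therefore $L=L'$. So $\kappa$ is bijective, and then
so is $\bk$.

(ii) Let $\sigma:U\to A$ be the quotient map. We have $r(A)=r(U)=d$, so
$\sigma$ sends the fibres of $\pi$ onto persistent sets, by
Lemma \ref{persistent}(ii). The morphisms
\[
 \kappa(b)=\sigma(\pi^{-1}b),\qquad \bk(u)=(\kappa\pi u,\ \sigma u)
\]
exhibit $\widehat A\to J(A)$ as a quotient of $\pi$ in $\Ext$.
\end{proof}

\section{Canonical form and classification}\label{s5}

\subsection{Main theorems}

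An irreducible extension \eqref{pipsi} in $\Ext$ is called
{\bf canonical} for $T_G$ if $d=d(T_G)$ and $T_\bH\cong T_G$. Its graph
$\bH$ is then a {\bf canonical graph} for $T_G$.

\begin{theorem}\label{existence}
If $G$ is an irreducible, positively recurrent, $\rho$-uniform
stochastic graph, then $T_G$ has a canonical extension.
\end{theorem}

\begin{proof}
Let $A=A(G)$. By Theorem \ref{model} and Propositions \ref{hat} and
\ref{irreducible}(i), the extension $\widehat A\to J(A)$ is canonical.
\end{proof}

\begin{theorem}\label{classification}
Let $G_1,G_2$ be two such graphs, and let
$(\pi_k,\psi_k):\bH_k\to H_k\to I$ be canonical for $T_{G_k}$, $k=1,2$.
The following are equivalent:
\begin{enumerate}
\item[(i)] $T_{G_1}\cong T_{G_2}$;
\item[(ii)] the stochastic graphs $\bH_1$ and $\bH_2$ are isomorphic;
\item[(iii)] the extensions $(\pi_1,\psi_1)$ and $(\pi_2,\psi_2)$ are
equivalent.
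\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i). Let $U\to J$ be any
canonical extension for a shift $T_G$, so that $r(U)=d(T_G)$. If
$U^\circ$ were not bunchy, Lemma \ref{recolor} and
Proposition \ref{index} would give $d(T_G)\le r(W)<r(U)$. So $U^\circ$
is bunchy. It is reduced and presents $T_G$, hence it is isomorphic to
$A=A(G)$. By Proposition \ref{irreducible}(ii), $U\to J$ is equivalent
to $\widehat A\to J(A)$. By Theorem \ref{model}, $A$ depends only on
the isomorphism class of $T_G$. Thus (i) implies (iii).
\end{proof}

\subsection{Consequences and an example}

We first recover \cite[Theorem 5.4]{R04}.

\begin{corollary}
For $\rho$-uniform graphs, $T_{G_1}\cong T_{G_2}$ if and only if some
graph has homomorphisms of degree one onto both $G_1$ and $G_2$.
\end{corollary}

\begin{proof}
Sufficiency is clear. Suppose that the shifts are isomorphic. The proof
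of Theorem \ref{model} gives colored graphs $W_k$, homomorphisms
$W_k\to G_k$ of degree one, and synchronizing morphisms
$\sigma_k:W_k\to A$ onto one graph $A$. The isomorphism
$\Phi=\Phi_{\sigma_2}^{-1}\Phi_{\sigma_1}$ preserves colors. So the law
of $(v_0(x),v_0(\Phi x))$ is stationary for the action of words on
$\{(u,v):\sigma_1u=\sigma_2v\}$. This set therefore contains a closed,
irreducible, positively recurrent class $K$. Both projections
$K\to W_k$ are synchronizing, because $\sigma_1$ and $\sigma_2$ are.
\end{proof}

The canonical graph can be found without any recoloring. Color $G$ in
any way. Let $B$ be its quotient by the smallest equivalence relation
that is preserved by words and identifies $vi$ with $vj$ whenever
$\rho(i)=\rho(j)$. This is the weighted analogue of the maximal bunchy
factor of \cite{M}.

\begin{corollary}
The graph $A(G)$ is isomorphic to $B^\circ$. Hence the canonical graph
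of $T_G$ is $\widehat{B^\circ}$, and $d(T_G)=r(B)$.
\end{corollary}

\begin{proof}
Lemma \ref{rigid} gives a morphism from $G$ onto $A=A(G)$. Since $A$ is
bunchy, it factors through a morphism $\theta:B\to A$. Let $W$ be the
graph in the proof of Theorem \ref{model}. The homomorphism
$W\to G\to B$ preserves weights and $B$ is bunchy, so its vertex map is
a morphism. Cliques lift under morphisms, whence
$r(W)\ge r(B)\ge r(A)=r(W)$. By Lemma \ref{persistent}(ii), $\theta$ is
injective on a persistent set $L$. Two vertices with the same image
under $\theta$ can be mapped into $L$, and there they coincide. So
$\theta$ is synchronizing. The reduced bunchy graph $B^\circ$ thus
presents $T_G$, and Theorem \ref{model} applies.
\end{proof}

\begin{example}
If all colors have the same weight, each vertex of a bunchy graph has a
single successor, so the graph is a cycle. Theorem \ref{model} then
says that $T_G$ is isomorphic to the product of $T_\rho$ and a cyclic
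permutation, as in \cite[Section 5.2]{R04}.
\end{example}

\end{document}
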